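\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\espan}[1]{\mathrm{span}\left\{#1\right\}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Order $3$ elements in $G_2$]{A short proof of the classification of order $3$ elements in $G_2$}
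\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Elduque's classification, over an arbitrary field, of the order $3$ automorphisms of Cayley algebras up to conjugation, including the identification of the associated symmetric composition algebras.

In characteristic $3$, three of the four types are read off from a single normal form. The conjugacy classes of the remaining type are obtained from a hermitian form of rank one over a group algebra.
\end{abstract}

\maketitle

\section{Introduction}

The groups of type $G_2$ are the automorphism groups of Cayley algebras. An automorphism of order $3$ twists a Cayley algebra into a symmetric composition algebra with a distinguished idempotent, and this ties such automorphisms to Okubo algebras and to triality (see \cite[Chapter VIII]{KMRT}).

Building on \cite{EP96,CEKT,Eld15}, Elduque classified these automorphisms up to conjugation over arbitrary fields \cite[Theorems 5.1, 6.3 and 6.7]{Eld18}. There are two types in characteristic $\neq3$. In characteristic $3$, where most of the difficulty lies, there are four, and one of them splits into classes that depend on the ground field. The purpose of this paper is to give a simpler proof of these three theorems, with all their assertions. They appear below as Theorems \ref{th:not3}, \ref{th:3} and \ref{th:quadratic}. The centralizers and the lists of idempotents, which are derived from them in \cite{Eld18}, are not revisited.

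The simplification has three sources.
\begin{itemize}
\item In \cite{Eld18} the proof in characteristic $3$ starts from a list of possible fixed subalgebras, and analyzes each of them separately. Here three of the four types are treated at once. They fix two of the three generators of a canonical basis, and the norm alone then gives the image of the third generator.
\item For the remaining type, \cite{Eld18} normalizes a basis in four steps, and checks by a long computation with a cubic form that the resulting parameter is an invariant. Here the basis is given by the formula \eqref{eq:y}, and the invariance comes from the inner automorphism in \eqref{eq:Malcev}.
\item The isomorphisms between the twisted algebras of nonconjugate automorphisms all come from one Moufang identity.
\end{itemize}
No earlier classification result on order $3$ automorphisms or on Okubo algebras is used.

Section \ref{se:composition} collects the classical facts that will be needed, and Section \ref{se:inner} proves two lemmas on twisted algebras. Section \ref{se:not3} treats characteristic $\neq3$. The conjugacy arguments there are those of \cite{Eld18}, and only the appeal to \cite{EP96} is replaced by a direct argument. Section \ref{se:3} treats characteristic $3$.

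\section{Composition algebras}\label{se:composition}

Throughout, $\cC$ is a Cayley algebra over a field $\FF$, with norm $n$, polar form $n(x,y)=n(x+y)-n(x)-n(y)$, trace $t(x)=n(x,1)$, and standard involution $\bar x=t(x)1-x$. The subspace of trace zero elements is denoted by $\cC_0$. General references are \cite[Chapter 1]{SV} and \cite[Chapter VIII]{KMRT}.

Any two elements generate an associative subalgebra, and the following identities hold, those in the second line being Moufang identities:
\begin{gather*}
x^2-t(x)x+n(x)1=0,\qquad n(xy,z)=n(y,\bar xz)=n(x,z\bar y),\\
(zx)(yz)=z(xy)z,\qquad x(zyz)=((xz)y)z.
\end{gather*}
For $x,y\in\cC_0$ and $z\in\cC$ one has
\begin{equation}\label{eq:Clifford}
t(xy)=-n(x,y),\quad x(xz)=-n(x)z,\quad x(yz)+y(xz)=-n(x,y)z.
\end{equation}
An automorphism $\tau$ is an isometry, so its fixed subalgebra satisfies
\begin{equation}\label{eq:perp}
\Fix(\tau)^\perp=(\tau-\id)(\cC).
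\end{equation}

A quaternion or Cayley algebra with isotropic norm is called \emph{split}, and is unique up to isomorphism. The split Cayley algebra has a \emph{canonical basis} $\{e_1,e_2,u_1,u_2,u_3,v_1,v_2,v_3\}$, that is, a basis whose nonzero products are
\begin{gather*}
e_j^2=e_j,\qquad e_1u_i=u_i=u_ie_2,\qquad e_2v_i=v_i=v_ie_1,\\
u_iv_i=-e_1,\qquad v_iu_i=-e_2,\\
u_iu_{i+1}=v_{i+2}=-u_{i+1}u_i,\qquad v_iv_{i+1}=u_{i+2}=-v_{i+1}v_i,
\end{gather*}
with $i$ taken modulo $3$. The $u_i$ generate the algebra, and $(e_1,e_2)$ and the $(u_i,v_i)$ are mutually orthogonal hyperbolic pairs. Let $\tau_{st}$ be the automorphism given by $e_j\mapsto e_j$, $u_i\mapsto u_{i+1}$, $v_i\mapsto v_{i+1}$.

\begin{df}
Let $\tau\in\Aut(\cC)$ with $\tau^3=\id$. The \emph{Petersson algebra} $\cC_\tau$ is the quadratic space $(\cC,n)$ with the product $x*y=\tau(\bar x)\tau^2(\bar y)$. An algebra isomorphic to some $\cC_{\id}$ is \emph{para-Cayley}, and the element corresponding to $1$ is its \emph{para-unit}. The algebra $\cC_{\tau_{st}}$ is the \emph{split Okubo algebra}, and its forms are the \emph{Okubo algebras}.

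Para-quaternion and para-quadratic algebras are defined in the same way, by the product $\bar x\bar y$. In characteristic $3$, a (nonzero) idempotent of an Okubo algebra is \emph{quaternionic} if it centralizes a para-quaternion subalgebra, \emph{quadratic} if it is not quaternionic but centralizes a para-quadratic subalgebra, and \emph{singular} in the remaining case.
\end{df}

The element $1$ is an idempotent of $\cC_\tau$, with $1*x=\tau^2(\bar x)$ and $x*1=\tau(\bar x)$. Hence its centralizer is $\Fix(\tau)$, on which $x*y=\bar x\bar y$.

Four standard facts will be used. A \emph{composition subalgebra} is a subalgebra containing $1$ on which the polar form is nondegenerate.

\smallskip
\noindent\textbf{(A)} \emph{Doubling} \cite[\S\S1.5--1.7]{SV}. A proper composition subalgebra of $\cC$ is $\FF1$, a quadratic \'etale algebra, or a quaternion algebra $\cQ$. In the last case $\cQ^\perp=\cQ u$ for any nonisotropic $u\in\cQ^\perp$, and
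\[
(a+bu)(c+du)=\bigl(ac-n(u)\bar db\bigr)+(da+b\bar c)u\qquad(a,b,c,d\in\cQ).
\]
Any isomorphism between composition subalgebras of a quaternion or Cayley algebra extends to an automorphism of that algebra.

\smallskip
\noindent\textbf{(B)} \emph{Peirce decomposition} \cite[\S4.1]{EK13}. Let $e_1\neq0,1$ be an idempotent of $\cC$ and $e_2=1-e_1$. If $e_1u_i=u_i=u_ie_2$ for $i=1,2,3$ and $n(u_1u_2,u_3)=1$, then these elements and the $v_i=u_{i+1}u_{i+2}$ form a canonical basis.

\smallskip
\noindent\textbf{(C)} \emph{Jacobson's construction} (\cite[\S5]{Jac58}, and \cite[\S6]{KPS} in any characteristic). Let $\cK$ be a quadratic \'etale subalgebra. Then $\cW=\cK^\perp$ is a free left $\cK$-module of rank $3$, with $xa=\bar ax$ for $a\in\cK$, $x\in\cW$. For $x,y\in\cW$ write $xy=-\sigma(x,y)+x\times y\in\cK\oplus\cW$. Then $\sigma$ is a nondegenerate hermitian form, linear in the first variable, with $\sigma(x,x)=n(x)$. The form $\Phi(x,y,z)=\sigma(x,y\times z)$ is $\cK$-trilinear and alternating, and
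\begin{equation}\label{eq:Gram}
n\bigl(\Phi(x_1,x_2,x_3)\bigr)=\det\bigl(\sigma(x_i,x_j)\bigr).
\end{equation}
Conversely, any quadruple $(\cK,\cW,\sigma,\Phi)$ with these properties defines, by the same formulas, a Cayley algebra $\cK\oplus\cW$.

\smallskip
\noindent\textbf{(D)} \emph{Change of idempotent} \cite[(34.9)]{KMRT}, \cite[Theorem 2.5]{EP96}. Let $e$ be a nonzero idempotent of a Petersson algebra $\cS$. Then the product $(e*x)*(y*e)$ defines a Cayley algebra $\cC'$ with the same norm and with unity $e$, and $\cS=\cC'_{\tau'}$ for $\tau'(x)=e*(e*x)$.

\section{Inner automorphisms and Petersson algebras}\label{se:inner}

Put $\Omega=\{w\in\cC: n(w)=1,\ t(w)=-1\}$. Any $w\in\Omega$ satisfies $\bar w=w^2=w^{-1}$, and a nonscalar element $w$ lies in $\Omega$ if and only if $w^2+w+1=0$.

Part (i) of the next lemma is classical (see \cite{CS}), and is proved here as in \cite[Lemma 4.1]{Eld18}. The last sentence of (ii) is part of \cite[Theorem 4.2]{Eld18}, where these automorphisms are credited to Okubo.

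\begin{lemma}\label{le:inner}
Let $w\in\Omega$.
\begin{enumerate}
\item[(i)] The map $\tau_w:x\mapsto wx\bar w$ is an automorphism of $\cC$, and $\tau_w^3=\id$.
\item[(ii)] If $\tau\in\Aut(\cC)$ fixes $w$ and $\tau^3=\id$, then $\tau$ commutes with $\tau_w$, and $f:x\mapsto\bar wx\bar w$ is an isomorphism $\cC_\tau\to\cC_{\tau_w\tau}$. In particular, $\cC_{\tau_w}$ is para-Cayley with para-unit $f(1)=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $\tau_w^3=\id$, and the Moufang identities give
\[
(wx\bar w)(wyw^2)=w\bigl((x\bar w)(wyw)\bigr)w=w\bigl((xy)w\bigr)w=w(xy)\bar w.
\]
In (ii), $\tau\tau_w\tau^{-1}=\tau_{\tau(w)}=\tau_w$, and $f$ is an isometry with $\overline{f(x)}=w\bar xw$. So the product of $f(x)$ and $f(y)$ in $\cC_{\tau_w\tau}$ is
\[
\bigl(\bar w\,\tau(\bar x)\bigr)\bigl(\tau^2(\bar y)\,\bar w\bigr)
=\bar w\bigl(\tau(\bar x)\tau^2(\bar y)\bigr)\bar w=f(x*y).\qedhere
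\]
\end{proof}

The cubic form $n(x,x*x)$ is a standard invariant in characteristic $3$ \cite[\S5]{EP96}. Only the following easy case of it is needed.

\begin{lemma}\label{le:cubic}
If $\charac\FF=3$ and $\tau\in\Aut(\cC)$ satisfies $(\tau-\id)^2=0$, then $n(x,x*x)=n(x,1)^3$ for any $x\in\cC_\tau$.
\end{lemma}
\begin{proof}
Put $y=\bar x$ and $d=\tau(y)-y$. By \eqref{eq:perp}, $d\in\Fix(\tau)\cap\Fix(\tau)^\perp$. Hence $d^2=0$ and $\tau^2(y)=y-d$, so
\[
n(x,x*x)=t\bigl(y(y+d)(y-d)\bigr)=t(y^3)=t(y)^3-3t(y)n(y)=t(x)^3.\qedhere
\]
\end{proof}

\section{Automorphisms of order $3$, $\charac\FF\neq3$}\label{se:not3}

\begin{theorem}\label{th:not3}
Assume $\charac\FF\neq3$. An automorphism $\tau$ of $\cC$ of order $3$ is of exactly one of the following types.
\begin{enumerate}
\item $\tau=\tau_w$ for a nonscalar $w$ with $w^2+w+1=0$. Then $\Fix(\tau)$ is the quadratic \'etale algebra $\FF1+\FF w$, and $\cC_\tau$ is para-Cayley with para-unit $w$. All automorphisms of this type are conjugate.
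\item $\Fix(\tau)$ is a quaternion algebra containing a nonscalar $w$ with $w^2+w+1=0$. Then $\cC_\tau$ is an Okubo algebra. Two automorphisms of this type are conjugate precisely when their fixed subalgebras are isomorphic. If $\FF$ contains a primitive cube root of $1$, they are all conjugate, and both $\cC$ and $\cC_\tau$ are split.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\Omega$ contains no scalars, and any $w\in\Omega$ generates an \'etale algebra $\FF[w]\cong\FF[X]/(X^2+X+1)$. By (C), $\tau_w$ acts on $\FF[w]^\perp$ as left multiplication by $\bar w$. Since $n(1-\bar w)=3$, we get $\Fix(\tau_w)=\FF[w]$. By (A), all elements of $\Omega$ are conjugate. Together with Lemma \ref{le:inner}, this proves the assertions about type (1).

Now let $\tau$ have order $3$. By \eqref{eq:perp}, $\cC=\Fix(\tau)\oplus\Fix(\tau)^\perp$, and $\tau^2+\tau+\id$ vanishes on the second summand. The bilinear form $n\bigl(\tau(x)-\tau^{-1}(x),y\bigr)$ is alternating with radical $\Fix(\tau)$. Thus $\Fix(\tau)$ is a proper composition subalgebra of even dimension.

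Suppose that $\Fix(\tau)=\cK$ has dimension $2$. On $\cK^\perp$ the map $\tau$ is $\cK$-linear and preserves $\Phi$, so its matrix has determinant $1$. Each of the two homomorphisms from $\cK$ to an algebraic closure of $\FF$ takes this matrix to a diagonalizable one, whose eigenvalues are three primitive cube roots of $1$ with product $1$, and hence are equal. So $\tau$ acts on $\cK^\perp$ by a scalar $c\in\cK$. We have $c^2+c+1=0$ and $n(c)=1$, whence $c\in\Omega$ and $\tau=\tau_{\bar c}$.

Suppose that $\Fix(\tau)=\cQ$ has dimension $4$. Write $\cC=\cQ\oplus\cQ u$ and $\tau(u)=wu$ with $w\in\cQ$. Again $w^2+w+1=0$ and $n(w)=1$, so $w\in\Omega$. Let $\tau'$ have order $3$ and $\Fix(\tau')\cong\cQ$. By (A) we may assume $\Fix(\tau')=\cQ$, so $\tau'(u)=w'u$ with $w'\in\cQ\cap\Omega$, and there is $\varphi\in\Aut(\cQ)$ with $\varphi(w)=w'$. Then $a+bu\mapsto\varphi(a)+\varphi(b)u$ conjugates $\tau$ to $\tau'$. Conversely, conjugate automorphisms have isomorphic fixed subalgebras.

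If $\FF$ contains a primitive cube root of $1$, then $\FF[w]\cong\FF\times\FF$, so $\cQ$ and $\cC$ are split. Type (2) is then a single class, and it contains $\tau_{st}$ because $\dim\Fix(\tau_{st})=4$. Extending scalars, we see that $\cC_\tau$ is an Okubo algebra over any $\FF$.
\end{proof}

\section{Automorphisms of order $3$, $\charac\FF=3$}\label{se:3}

From now on $\charac\FF=3$. For $\tau$ of order $3$ write $\delta=\tau-\id$, so that $\delta^3=0$ and $\delta^2=\id+\tau+\tau^2$. The \emph{Segre symbol} of $\delta$ is the list of the sizes of its Jordan blocks.

The triples $(u_1,u_2,u_3)$ in the next proof are the analogues of the real `null triples' of Baez and Huerta \cite{BH}.

\begin{lemma}\label{le:isotropic}
Any three-dimensional totally isotropic subspace $\cI$ of $\cC_0$ contains the elements $u_1,u_2$ of some canonical basis.
\end{lemma}
\begin{proof}
Suppose that $\cI\cI=0$. Take linearly independent $x,y\in\cI$, and $z\in\cC_0$ with $n(x,z)=1$ and $n(y,z)=0$. Then $yz$ has trace and norm zero, and $n(yz,\cI)=n(z,y\cI)=0$. As $\cI$ is a maximal totally isotropic subspace of $\cC_0$, it contains $yz$. But \eqref{eq:Clifford} gives $x(yz)=-x(zy)=y+z(xy)=y\neq0$, a contradiction.

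So there are $u_1,u_2\in\cI$ with $v=u_1u_2=-u_2u_1\neq0$. The element $v$ is isotropic and orthogonal to $1,u_1,u_2$. It is not in $\FF u_1+\FF u_2$, because $u_1v=u_2v=0$. Hence there is $u_3$ orthogonal to $1,u_1,u_2$ with $n(v,u_3)=1$, and after subtracting $n(u_3)v$ we have $n(u_3)=0$.

The element $e_1=-u_3v$ has trace $1$ and norm $0$, so it is an idempotent. By \eqref{eq:Clifford}, $x(yz)$ is an alternating function on $\espan{u_1,u_2,u_3}$. Thus $e_1=-u_i(u_{i+1}u_{i+2})$ for each $i$, and $u_ie_1=0$. Applying the involution gives $(1-e_1)u_i=0$. Now use (B).
\end{proof}

Given a canonical basis, let $\veps_i$ be the weight of $u_i$ for the torus of diagonal automorphisms, so that $v_i$ has weight $-\veps_i$. The roots $\veps_i-\veps_j$ are long, and the roots $\pm\veps_i$ are short. Write $L_x$ and $R_x$ for the left and right multiplications by $x$. The map $\ad_x=L_x-R_x$ is a derivation, as in any alternative algebra of characteristic $3$.

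\begin{theorem}\label{th:3}
Assume $\charac\FF=3$, and let $\tau\in\Aut(\cC)$ have order $3$. Then $\cC$ is split, and $\tau$ is of exactly one of the following types.
\begin{enumerate}
\item $\delta^2=0$. Then, in some canonical basis, $\tau$ fixes $u_1,u_2$ and
\[
\tau(u_3)=u_3+u_2.
\]
Thus $\tau=\exp([L_{u_2},R_{v_3}])$, the exponential of a derivation of weight $\veps_2-\veps_3$. The Segre symbol is $(2^2,1^4)$, $\cC_\tau$ is the split Okubo algebra, and $1$ is its only quaternionic idempotent.

\item $\delta^2\neq0$ and $\Fix(\tau)$ contains a quadratic \'etale subalgebra. Then the Segre symbol is $(3^2,1^2)$, and $\cC_\tau$ is an Okubo algebra in which $1$ is a quadratic idempotent. If $\FF$ is algebraically closed, $\tau$ is conjugate to $\tau_{st}$.

\item In some canonical basis, $\tau$ fixes $u_1,u_2$ and
\[
\tau(u_3)=u_3+v_3-(e_1-e_2).
\]
Then $\tau=\tau_{1-v_3}=\exp(-\ad_{v_3})$, the exponential of a derivation of weight $-\veps_3$. The Segre symbol is $(3,2^2,1)$, and $\cC_\tau$ is para-Cayley with para-unit $1-v_3$.

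\item In some canonical basis, $\tau$ fixes $u_1,u_2$ and
\[
\tau(u_3)=u_3+u_2+v_3-(e_1-e_2).
\]
Then $\tau$ is the product of the automorphisms in \textup{(1)} and \textup{(3)}, which commute. The Segre symbol is $(3,2^2,1)$, and $\cC_\tau$ is the split Okubo algebra, in which $1$ is a singular idempotent.
\end{enumerate}
Each of the types \textup{(1)}, \textup{(3)} and \textup{(4)} is a single conjugacy class.
\end{theorem}

\begin{proof}
\noindent\textbf{(i)} \emph{Reduction.} We begin as in \cite[Lemma 21]{Eld15}. The image of the nonzero nilpotent map $\delta$ meets its kernel nontrivially, so $n$ is isotropic by \eqref{eq:perp}. Thus $\cC$ is split and $\cC_0$ has Witt index $3$. Since $\delta^3=0$ and $\dim\cC_0=7$, the space $\Fix(\tau)\cap\cC_0$ has dimension at least $3$.

If $\delta^2\neq0$ and this space contains a nonisotropic element, then $\tau$ is of type (2). The assertions on this type are part of Theorem \ref{th:quadratic}, whose proof is independent of the present one.

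Otherwise $\tau$ fixes elementwise a three-dimensional totally isotropic subspace of $\cC_0$. This is clear if $\Fix(\tau)\cap\cC_0$ is totally isotropic. If $\delta^2=0$, then $\delta(\cC)$ is a totally isotropic subspace of $\cC_0$, and any maximal one containing it lies in $\delta(\cC)^\perp=\Fix(\tau)$. By Lemma \ref{le:isotropic}, there is a canonical basis in which $\tau$ fixes $u_1$, $u_2$, and hence $v_3=u_1u_2$.

\smallskip
\noindent\textbf{(ii)} \emph{Normal form.} Put $c=e_1-e_2$. Since $\delta(u_3)$ is orthogonal to $1,u_1,u_2,v_3$,
\[
\tau(u_3)=u_3+p-\gamma c+\lambda v_3,\qquad p\in\FF u_1+\FF u_2,\quad \gamma,\lambda\in\FF,
\]
and $n(\tau(u_3))=0$ gives $\lambda=\gamma^2$. Now change the basis by means of (B). If $\gamma\neq0$, passing to $(\gamma u_1,u_2,\gamma^{-1}u_3)$ multiplies $v_3$ by $\gamma$ and makes $\gamma=1$. If $p\neq0$, a change of basis of determinant $1$ in $\FF u_1+\FF u_2$ makes $p=u_2$. Therefore
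\[
\delta(u_3)=\beta u_2+\gamma(v_3-c),\qquad \beta,\gamma\in\{0,1\},
\]
where $(\beta,\gamma)\neq(0,0)$ because the $u_i$ generate $\cC$. These are the formulas in (1), (3) and (4), and each determines $\tau$ up to conjugation.

From $c=u_3v_3-1$, $v_1=u_2u_3$ and $v_2=u_3u_1$ we get
\[
\delta(c)=\gamma v_3,\qquad \delta(v_1)=\gamma u_2,\qquad \delta(v_2)=-\beta v_3-\gamma u_1.
\]
If $\gamma=0$, the Segre symbol is $(2^2,1^4)$, and $\Fix(\tau)$ is the sum of the quaternion algebra $\espan{e_1,e_2,u_1,v_1}$ and $\espan{u_2,v_3}$. If $\gamma=1$, the elements $u_3,v_1,v_2,1$ generate Jordan blocks of sizes $3,2,2,1$, and $\Fix(\tau)=\espan{1,u_1,u_2,v_3}$. Taking Theorem \ref{th:quadratic} into account, the norm on $\Fix(\tau)$ has
\begin{equation}\label{eq:rank}
\text{rank $4$ in type (1),\quad rank $2$ in type (2),\quad rank $1$ in types (3) and (4).}
\end{equation}

The formula in (1) does define an automorphism $\rho$, by (B). The map $\rho-\id$ sends $u_3$ to $u_2$, $v_2$ to $-v_3$, and the other basis elements to $0$, and so does $[L_{u_2},R_{v_3}]$. This map has square zero, and it is a derivation because the product of any two of its values is zero. Next, $w=1-v_3$ lies in $\Omega$, and
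\[
\tau_w(x)=x-\ad_{v_3}(x)-v_3xv_3=\exp(-\ad_{v_3})(x).
\]
This automorphism fixes $u_1,u_2$ and sends $u_3$ to $u_3-c+v_3$. As $\rho(w)=w$, the automorphisms in (3) and (4) are $\tau_w$ and $\tau_w\rho=\rho\tau_w$.

\smallskip
\noindent\textbf{(iii)} \emph{Petersson algebras.} By Lemma \ref{le:inner}, $\cC_{\tau_w}$ is para-Cayley with para-unit $w$, and $\cC_{\tau_w\rho}\cong\cC_\rho$.

To identify $\cC_\rho$, note that the elements $q_i=u_i+v_i$ multiply like Hamilton's units, and are permuted cyclically by $\tau_{st}$. The element $q=1+q_1+q_2+q_3$ lies in $\Omega$, is fixed by $\tau_{st}$, and satisfies $qq_i=q_{i+1}q$. Hence $\tau_{\bar q}\tau_{st}$ fixes the quaternion algebra $\espan{1,q_1,q_2,q_3}$ elementwise. It is not the identity, since $q$ does not commute with $e_1$, so it is of type (1) by \eqref{eq:rank}. Lemma \ref{le:inner} now gives $\cC_\rho\cong\cC_{\tau_{st}}$.

The centralizer of $1$ in $\cC_\tau$ is $\Fix(\tau)$, so step (ii) shows that $1$ is quaternionic in type (1) and singular in type (4).

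Finally we recover the uniqueness of the quaternionic idempotent, which is due to \cite[Theorem 9.13]{CEKT}. Let $e$ be a quaternionic idempotent of $\cC_\rho$, and write $\cC_\rho=\cC'_{\tau'}$ as in (D). By \eqref{eq:rank}, $\tau'$ is the identity or of type (1). Lemma \ref{le:cubic}, applied to $\tau'$ and to $\rho$, gives
\[
n(x,e)^3=n(x,x*x)=n(x,1)^3
\]
for all $x$, so $e=1$. A para-unit of $\cC_\rho$ would be a quaternionic idempotent that centralizes everything, which $1$ does not. Hence $\cC_\rho$ is not para-Cayley, and types (3) and (4) are distinct.
\end{proof}

It remains to classify type (2). The representatives are those of \cite[Example 6.6]{Eld18}.

\begin{example}\label{ex:Ka}
Let $\cK$ be a quadratic \'etale algebra and let $a\in\cK$ have norm $1$. On a free $\cK$-module $\cW$ with basis $y_1,y_2,y_3$, define $\sigma$ and $\Phi$ by
\[
\sigma(y_i,y_i)=0,\qquad\sigma(y_i,y_j)=-1\ \ (i\neq j),\qquad\Phi(y_1,y_2,y_3)=a.
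\]
The Gram determinant is $-2=1$, so by (C) $\cK\oplus\cW$ is a Cayley algebra, and it is split since $n(y_1)=0$. Let $\tau_{\cK,a}$ be its automorphism that fixes $\cK$ elementwise and sends $y_i$ to $y_{i+1}$. It is of type (2), and it determines a conjugacy class of automorphisms of the split Cayley algebra.
\end{example}

The next proof uses a classical device (see, e.g., \cite{Milnor}): a space with an isometry is regarded as a hermitian module over the algebra generated by the isometry. Its last step is an explicit Wedderburn--Malcev conjugation. The automorphisms used for it also appear in \cite[\S7]{Eld18}, in the computation of centralizers.

\begin{theorem}\label{th:quadratic}
Assume $\charac\FF=3$. Let $\tau\in\Aut(\cC)$ have order $3$, with $\delta^2\neq0$, and let $\cK\subseteq\Fix(\tau)$ be a quadratic \'etale subalgebra. Then $\tau$ is conjugate to $\tau_{\cK,a}$ for some $a\in\cK$ of norm $1$. The norm has rank $2$ on $\Fix(\tau)$, and the assertions in Theorem \textup{\ref{th:3}(2)} hold.

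Moreover, $\tau_{\cK,a}$ and $\tau_{\cK',a'}$ are conjugate if and only if $\varphi(a)=b^3a'$ for some isomorphism $\varphi:\cK\to\cK'$ and some $b\in\cK'$. Such an element $b$ has norm $1$.
\end{theorem}

\begin{proof}
\noindent\textbf{(i)} \emph{The group algebra.} Let $\cR=\cK[X]/(X^3-1)$ act on $\cW=\cK^\perp$, with $X$ acting as $\tau$. Extend the involution of $\cK$ to $\cR$ by $\bar X=X^{-1}$. Any $b\in\cR$ differs from $b(1)\in\cK$ by a multiple of $X-1$, and $(X-1)^3=0$. Hence $b^3=b(1)^3$, and this is also the determinant over $\cK$ of multiplication by $b$ on $\cR$.

For $x\in\cW$ put
\[
H(x)=\sum_{i=0}^2\sigma\bigl(x,\tau^i(x)\bigr)X^i\in\cR,\qquad
D(x)=\Phi\bigl(x,\tau(x),\tau^2(x)\bigr)\in\cK.
\]
Then, for any $b\in\cR$,
\begin{equation}\label{eq:rules}
\begin{aligned}
\overline{H(x)}&=H(x),&\qquad H(bx)&=b\bar b\,H(x),\\
D(bx)&=b^3D(x),& n\bigl(D(x)\bigr)&=H(x)^3.
\end{aligned}
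\end{equation}
The first line holds because $\tau$ preserves $\sigma$, so that $\sum_i\sigma(x,\tau^i(y))X^i$ is a hermitian form over $\cR$. The second line follows from the value of the determinant above. Indeed, the triple $(\tau^i(bx))_i$ is obtained from $(\tau^i(x))_i$ by the matrix of multiplication by $b$. Also, the Gram matrix of $(\tau^i(x))_i$ is the matrix of multiplication by $H(x)$, and \eqref{eq:Gram} applies.

Let $s=-X-X^2$, so that $\bar s=s$ and $s^3=1$. The equation $H(y)=s$ says that $y,\tau(y),\tau^2(y)$ have the Gram matrix of Example \ref{ex:Ka}. In that case they form a $\cK$-basis of $\cW$, $D(y)$ has norm $1$, and $\tau$ is identified with $\tau_{\cK,D(y)}$.

\smallskip
\noindent\textbf{(ii)} \emph{Normal form.} The bilinear form $n(x,\delta^2(y))$ on $\cW$ is symmetric and nonzero, so $n(x,\delta^2(x))\neq0$ for some $x\in\cW$. The value of $H(x)$ at $X=1$ is $\sigma(x,\delta^2(x))$, which lies in $\FF$ by \eqref{eq:rules} and has trace $n(x,\delta^2(x))$. Hence $n(D(x))=H(x)^3\neq0$, and we may put
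\begin{equation}\label{eq:y}
y=D(x)^{-1}H(x)s^2\,x.
\end{equation}
By \eqref{eq:rules}, $H(y)=n(D(x))^{-1}H(x)^3s^4=s$. Thus $\tau=\tau_{\cK,a}$ with $a=D(y)$.

In particular, $\cW=\cR y$ is free over $\cR$. So the Segre symbol is $(3^2,1^2)$, and $\Fix(\tau)=\cK\oplus\cN$, where $\cN=\delta^2(\cW)$ is a $\cK$-submodule orthogonal to $\Fix(\tau)$ by \eqref{eq:perp}. Hence the norm has rank $2$ on $\Fix(\tau)$.

\smallskip
\noindent\textbf{(iii)} \emph{The condition is sufficient.} Identify $\cK$ with $\cK'$ through $\varphi$, so that $a=b^3a'$. Then $n(b)^3=1$, so $n(b)=1$. By \eqref{eq:rules}, $H(\bar by)=s$ and $D(\bar by)=a'$, so $\tau$ is conjugate to $\tau_{\cK,a'}$.

If $\FF$ is algebraically closed, then $\cK\cong\FF\times\FF$ and all its elements are cubes. Type (2) is then a single class, which contains $\tau_{st}$. Extending scalars, $\cC_\tau$ is an Okubo algebra over any $\FF$. Its idempotent $1$ has centralizer $\cK\oplus\cN$, and hence is quadratic.

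\smallskip
\noindent\textbf{(iv)} \emph{The condition is necessary.} We claim that any quadratic \'etale subalgebra of $\Fix(\tau)$ is the image of $\cK$ under an automorphism that commutes with $\tau$.

Such a subalgebra is generated by a nonisotropic element $k+r$ of trace zero, with $k\in\cK$ and $r\in\cN$. Then $k$ is also nonisotropic of trace zero, so it generates $\cK$. The element $z=k^{-1}r\in\cN$ has trace and norm zero, and $zk=-kz$. Hence $w=1+z\in\Omega\cap\Fix(\tau)$, and
\begin{equation}\label{eq:Malcev}
\tau_w(k)=(1+z)k(1-z)=k(1-z)^2=k(1+z)=k+r.
\end{equation}
By Lemma \ref{le:inner}, this proves the claim.

Now let $\psi$ be an isomorphism with $\psi\tau_{\cK,a}\psi^{-1}=\tau_{\cK',a'}$, and use primes for the objects attached to $\tau_{\cK',a'}$. By the claim we may assume that $\psi$ restricts to an isomorphism $\varphi:\cK\to\cK'$. Then $\psi(y)\in\cW'=\cR'y'$, say $\psi(y)=by'$. Since $\Phi$ is defined in terms of the product, \eqref{eq:rules} gives
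\[
\varphi(a)=D'\bigl(\psi(y)\bigr)=b^3D'(y')=b(1)^3a'.\qedhere
\]
\end{proof}

\end{document}
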